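\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\ncr}{n_{\rm cr}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title{Completeness of the Gaudin Equations\\ for Multipoint Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multipoint conformal blocks are joint eigenfunctions of commuting Casimir and vertex operators that descend from a Gaudin model. The completeness of these operators has so far rested on counting and on special cases. We prove it for any number of points, any dimension $d$, any OPE channel and arbitrary complex weights, with spinning as well as scalar external fields. The operators generate a free polynomial algebra with one generator for each cross ratio. Their eigenvalue equations are holonomic for all eigenvalues, and we find the exact number of local solutions. It does not depend on the channel, and equals $256$ for five scalars in any $d\geq3$. The relations among the quantum operators follow from a closed formula, in terms of Pfaffians, for the Gaudin Hamiltonians of $\mathfrak{so}(d+2)$ with all their quantum corrections.
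\end{abstract}

\section{Introduction and Summary of Results}

Conformal symmetry expresses a correlation function through OPE coefficients and purely kinematical functions, the conformal blocks. For four points, much of the theory of blocks rests on the Casimir equations of Dolan and Osborn \cite{DO}, later recognised as the eigenvalue equations of a Calogero-Sutherland model \cite{IS}. Two facts make this description effective. There are as many independent equations as cross ratios, and the equations have a known finite number of solutions, namely eight for $d\geq3$.

For more points the Casimir operators are in general too few. Buri\'c, Lacroix, Mann, Quintavalle and Schomerus supplemented them with vertex operators and obtained the whole family as a limit of Gaudin Hamiltonians \cite{B0,B1}. For scalar external fields they also found relations that reduce the number of operators to the number of cross ratios. These relations were derived for classical symbols, and, as the authors point out, the count does not show that the remaining operators are independent. Later work treated vertices with one variable \cite{B2} and the comb channel in $d=3,4$ \cite{B3}. Recently the link with integrability was extended to conformally flat manifolds of higher genus \cite{BMRS}. To our knowledge, completeness has remained open in general, and so has the size of the solution space.

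Limits of Gaudin algebras are well understood as subalgebras of $U(\g)^{\otimes N}$ \cite{CFR,Ryb}. The difficulty here is that conformal fields carry small representations, on which many of the Hamiltonians become dependent. The known formulas for orthogonal Lie algebras \cite{Mol1,Yak,Mol2} are based on the inverse of the characteristic polynomial, and in these variables the dependencies are nonlinear. We shall instead quantise the characteristic polynomial itself, as Talalaev did for $\mathfrak{gl}_n$ \cite{Tal}. The relations then become linear.

For independence we use an idea of Laumon, Faltings and Ginzburg \cite{Lau,Fal,Gin}: the nilpotent cone of a Hitchin system is isotropic. Beilinson and Drinfeld used this to show that quantum Hitchin systems are holonomic \cite{BD}. Versions for marked and for degenerating curves appear in \cite{BKV,BDP,NY}, and Hitchin bases on nodal curves are studied in \cite{BDD}. We give an elementary form of the argument for OPE diagrams which does not rely on these results.

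\medskip\noindent
\textbf{Summary of Results}

\smallskip\noindent
\textit{Prerequisites and notation.}
Put $n=d+2\geq3$ and $r=\lfloor n/2\rfloor$. The complexified conformal algebra $\g$ consists of the antisymmetric $n\times n$ matrices. As in \cite[Appendix B]{B1}, a field of depth $a$, with $1\leq a\leq r$, is a function of linearly independent vectors $Z_1,\dots,Z_a\in\CC^n$ with $Z_\alpha\cdot Z_\beta=0$. It is homogeneous in each $Z_\alpha$ and invariant under adding multiples of $Z_\beta$ to $Z_\alpha$ for $\beta<\alpha$. The vector $Z_1$ is the position in embedding space and the others are polarisations, so scalars have $a=1$. The degrees of homogeneity are $-\Delta$ and the spins. We call them weights, allow them to be arbitrary complex numbers, and work with local holomorphic functions.

Such a field lives on the manifold $F_a$ of isotropic flags, which has dimension $a(n-1-a)$. If $2a=n$ we choose one of its two components. The conformal generators are
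\begin{equation}\label{gen}
\cT_{\mu\nu}=\sum_{\alpha=1}^a\left(Z_{\alpha\mu}\frac{\partial}{\partial Z_{\alpha\nu}}-Z_{\alpha\nu}\frac{\partial}{\partial Z_{\alpha\mu}}\right).
\end{equation}
We consider $N\geq3$ fields of depths $a_i$ and assume
\begin{equation}\label{bal}
2a_i\leq s\quad\text{for all } i,\qquad\text{where}\quad s=a_1+\dots+a_N .
\end{equation}
This always holds for scalars. For a set $I$ of points, $\cT^{(I)}$ is the sum of their generators. By a correlator we mean a local solution of the Ward identities $\cT^{(1\dots N)}\mathcal G=0$. Cross ratios are invariant local functions on $\cX=\prod_iF_{a_i}$, so they may involve polarisations. We shall see that their number is
\begin{equation}\label{ncr}
\ncr=\sum_ia_i(n-1-a_i)-\binom n2+\binom{\max(n-s,0)}2 .
\end{equation}
An OPE channel is a trivalent tree whose leaves are the $N$ points. Each vertex $\rho$ splits the points into three sets $I_1,I_2,I_3$. We put $A_j=\cT^{(I_j)}$ and $s_j=\sum_{i\in I_j}a_i$.

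\medskip\noindent
\textit{Casimir and vertex operators.}
Following \cite{B1}, we attach to each vertex the Gaudin model with Lax matrix
\begin{equation}\label{lax}
L_\rho(z)=\frac{A_1}{z}+\frac{A_2}{z-1}.
\end{equation}
Its Hamiltonians comprise the Casimir operators of the three legs and the vertex operators. Let $\cA$ be the algebra generated by the Hamiltonians of all vertices, acting on correlators. Set $K=\lfloor\min(s,n-1)/2\rfloor$ and
\begin{equation}\label{nu}
\nu_k=\sum_i\min(2k-1,2a_i)-4k+1\quad(1\leq k\leq K),\qquad
\nu_{\rm Pf}=\sum_i\min(r-1,a_i)-2r+1 .
\end{equation}
The second formula applies if $n=2r\leq s$. Otherwise we put $\nu_{\rm Pf}=0$.

\medskip\noindent
\textit{Completeness.}
The following statements hold for every $d\geq1$, every channel, all depths satisfying \eqref{bal} and all weights.
\begin{itemize}
\item[(I)] The algebra $\cA$ is a free polynomial algebra on $\ncr$ generators $H_1,\dots,H_{\ncr}$. Of these, $\nu_k$ have order $2k$ for $k=1,\dots,K$, and the remaining $\nu_{\rm Pf}$ have order $r$. Their principal symbols are algebraically independent.
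\item[(II)] For all $\lambda\in\CC^{\ncr}$, the Ward identities and the equations $H_j\mathcal G=\lambda_j\mathcal G$ form a holonomic system. There is a dense Zariski open set $\cU\subset\cX$, independent of the weights and of $\lambda$, near each point of which the system has exactly
\begin{equation}\label{rank}
R=r^{\nu_{\rm Pf}}\prod_{k=1}^K(2k)^{\nu_k}
\end{equation}
linearly independent solutions.
\item[(III)] No independent operator can be added. Any differential operator in the cross ratios, with coefficients holomorphic near a point of $\cU$, that commutes with $\cA$ satisfies a monic polynomial equation of degree $R$ with coefficients in $\cA$.
\end{itemize}
For scalar fields, \eqref{nu} becomes
\[
\nu_1=N-3,\qquad \nu_k=2N-4k+1\quad(2\leq k\leq K),\qquad \nu_{\rm Pf}=N-d-1\quad(d\text{ even},\ N\geq d+2).
\]
Neither the orders nor $R$ depend on the channel, although the division into Casimir and vertex operators does.

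\medskip
Section \ref{sec:vertex} gives the Hamiltonians in closed form and derives their relations at a single vertex. Section \ref{sec:channels} joins the vertices and proves (I)--(III). Examples follow in Section \ref{sec:ex}, and open problems in Section \ref{sec:concl}. The computation behind the closed formula is in Appendix \ref{app}.

\section{The Vertex System in Closed Form}\label{sec:vertex}

In this section we work at one vertex. We first collect its Hamiltonians into a differential operator in the spectral parameter. We then show how the Ward identities and the depths of the legs restrict this operator.

\subsection{A generating operator for the Gaudin Hamiltonians}

Let $\psi_1,\dots,\psi_n$ be Grassmann variables. For an antisymmetric matrix $X$ whose entries need not commute, define Pfaffians by
\begin{equation}
\hat X=\frac12\sum_{\mu,\nu}\psi_\mu\psi_\nu X_{\mu\nu},\qquad e^{\hat X}=\sum_J\psi_J\Pf_JX .
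\end{equation}
Here $J$ runs over the subsets of $\{1,\dots,n\}$ of even size and $\psi_J$ is the ordered product. For even $n$ we write $\Pf X$ for the top component. Put $C_k(X)=\sum_{|J|=2k}(\Pf_JX)^2$. If the entries commute, then
\begin{equation}\label{char}
\det(\lambda-X)=\sum_k\lambda^{n-2k}\,C_k(X).
\end{equation}
If they are the generators of $\g$, the $C_k$ are Casimir elements. These elements and the exterior calculus behind them are studied in \cite{MN,IU}. We now insert derivatives between the two Pfaffians,
\begin{equation}\label{oper}
\cL[L]=\sum_{0\leq2k<n}\ \sum_{|J|=2k}\Pf_JL(z)\ \partial_z^{\,n-1-2k}\ \Pf_JL(z),
\end{equation}
where $\partial_z$ acts on everything to its right.

We recall what we need from the theory of Gaudin models. The vacuum module of $\hat\g$ at the critical level can be identified with $U(t^{-1}\g[t^{-1}])$. Its elements annihilated by $\g[t]$ are called Segal-Sugawara vectors, and they form a commutative subalgebra. Suppose that the symbols of $r$ such vectors are a set of basic invariant polynomials of $\g$, written in the modes $Xt^{-1}$. Then these vectors and their derivatives under $-d/dt$ generate the subalgebra \cite{FF,Fre}, see also \cite[Section 1]{Yak}. The algebra of Gaudin Hamiltonians with sites $w_j$ is its image under the homomorphism $Xt^{-l}\mapsto\sum_j(w_j-z_0)^{-l}X^{(j)}$, for any $z_0\neq w_j$ \cite{FFR}.

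Let $F_{\mu\nu}=E_{\mu\nu}-E_{\nu\mu}$ be the standard basis of $\g$ and $F_{\mu\nu}(z)=\sum_{l\geq0}F_{\mu\nu}t^{-l-1}z^l$. In Appendix \ref{app} we prove that
\begin{equation}\label{SS}
\text{\textit{all coefficients of $\cL[F]$, and of $\Pf F(z)$ for even $n$, are Segal-Sugawara vectors.}}
\end{equation}
For the top Pfaffian this is due to Molev \cite{Mol3}. The homomorphism above sends $F(z)$ to $-L(z_0+z)$, where $L(z)=\sum_jF^{(j)}/(z-w_j)$. Hence the coefficients of $\cL[L]$ and $\Pf L$ commute, for all values of the spectral parameter.

It is convenient to use the part of $\cL$ that has definite parity under the formal adjoint in $z$,
\begin{equation}
\cL_\rho=\tfrac12\left(\cL[L_\rho]+(-1)^{n-1}\cL[L_\rho]^\dagger\right).
\end{equation}
The adjoint sends $h\,\partial_z^l$ to $(-\partial_z)^lh$, so this only forms linear combinations of derivatives of the coefficients. The coefficient of $\partial_z^{n-1-2k}$ has symbol $C_k$, both before and after this operation. The $C_k$ with $0<2k<n$, together with $\Pf$ for even $n$, are basic invariants of $\g$. Therefore $\cL_\rho$ and $\Pf L_\rho$ generate all Gaudin Hamiltonians of the vertex.

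In \cite{B1} the quantum corrections are dropped at this stage, which leaves symmetrised polynomials $\cD^{p,\nu}_\rho$. Symmetrisation does not respect products, so that step requires care in the choice of invariant tensors; see \cite{Yak} for an admissible choice. We keep the corrections throughout. They do not affect principal symbols, so our independence result also applies to the $\cD^{p,\nu}_\rho$. For $d\leq4$ both families generate the same algebra, since the Pfaffians agree and the operators of order four differ, up to normalisation, by polynomials in quadratic Casimirs.

\subsection{Ward identities and the reduction to single vertices}\label{sec:ward}

The elements $\hat A_1,\hat A_2,\hat A_3$ are even and act on different points, so they commute. By \eqref{gen}, $\hat A_j$ is a sum of $s_j$ terms $(\psi\cdot Z)(\psi\cdot\partial_Z)$. All the odd factors in these terms anticommute, because the only possible anticommutator is $\psi\cdot\psi=0$. This gives the operator identity
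\begin{equation}\label{nil}
\hat A_j^{\,s_j+1}=0 .
\end{equation}
For homogeneous polynomials $\phi,\phi'\in\CC[x_1,x_2,x_3]$ of degree $k$, define the invariant operator
\begin{equation}
\langle\phi,\phi'\rangle=\sum_{|J|=2k}\phi(\hat A)_J\ \phi'(\hat A)_J ,
\end{equation}
where the subscript extracts the coefficient of $\psi_J$. We claim that on correlators it depends only on the classes of $\phi$ and $\phi'$ in
\begin{equation}\label{ring}
\CC[x_1,x_2,x_3]\big/\big(x_1+x_2+x_3,\ x_1^{s_1+1},\ x_2^{s_2+1},\ x_3^{s_3+1}\big).
\end{equation}
The last three relations follow from \eqref{nil}. For the first, write $T=A_1+A_2+A_3$. If $\phi'$ is divisible by $x_1+x_2+x_3$, we place the factor $\hat T$ on the far right, where it annihilates correlators. The same remark applies to the top component of $\phi'(\hat A)$ alone. If $\phi$ is divisible, we place $\hat T$ on the far left and obtain $\sum_{\mu<\nu}T_{\mu\nu}Y_{\mu\nu}$, where $Y$ transforms as an antisymmetric tensor under $T$. A rotation in the $\mu\nu$ plane fixes the component $Y_{\mu\nu}$. So $T_{\mu\nu}$ can be moved to the right, and the claim follows.

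In particular, the operators of a vertex can be written in terms of any two of its legs. As in \cite{B1}, for two distinct vertices we discard the two legs that point towards each other. The operators then act on disjoint sets of points and commute. Thus $\cA$ is commutative. The relation $x_3=-x_1-x_2$ also shows that $C_k$ takes the same value on both sides of an edge, while $\Pf$ changes by $(-1)^r$.

\subsection{Exact relations at restricted vertices}\label{sec:rel}

For $k\geq1$ put $k_j=\min(k,s_j)$ and $\gamma_k=k_1+k_2+k_3-2k$. With $\pi$ denoting polynomials in $z$, define
\begin{equation}
\cV_k=\left\{\frac{\pi(z)}{z^{k_1}(z-1)^{k_2}}:\deg\pi\leq\gamma_k\right\},\qquad
\cW_k=\left\{\frac{\pi(z)}{z^{2k_1}(z-1)^{2k_2}}:\deg\pi\leq2\gamma_k\right\}.
\end{equation}
Both spaces are zero if $\gamma_k<0$, in particular if $2k>s$. Products of two elements of $\cV_k$ span $\cW_k$.

In the ring \eqref{ring} we have
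\[
\frac{x_1}z+\frac{x_2}{z-1}=-\frac{x_3}{z}+\frac{x_2}{z(z-1)} .
\]
The $k$th power of this expression has poles of order at most $k_1$ and $k_2$ at $0$ and $1$, and is $O(z^{k_3-2k})$ at infinity. After division by $k!$ it therefore equals $\sum_\alpha f_{k\alpha}(z)\,\phi_{k\alpha}$ with $f_{k\alpha}\in\cV_k$. It follows that on correlators the $z$-dependence of $\Pf L_\rho$ lies in $\cV_r$, and that
\begin{equation}\label{exp1}
\cL_\rho=\partial_z^{n-1}+\sum_{k=1}^K\sum_{\alpha,\beta}\langle\phi_{k\alpha},\phi_{k\beta}\rangle\,D_k(f_{k\alpha},f_{k\beta}),
\end{equation}
where
\[
D_k(f,g)=\tfrac12\big(f\,\partial_z^{n-1-2k}\,g+g\,\partial_z^{n-1-2k}\,f\big).
\]
Let $\mathcal S$ be the span of the scalar operators $D_k(f,g)$ with $1\leq k\leq K$ and $f,g\in\cV_k$. The key property is that
\begin{equation}\label{lead}
\text{\textit{every nonzero $D\in\mathcal S$ has order $n-1-2k$, for some $k\geq1$, and leading coefficient in $\cW_k$.}}
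\end{equation}

The parity of the order follows from $D^\dagger=(-1)^{n-1}D$. Let $h$ be the leading coefficient. Near $z=0$, each $D_k(f,g)$ has two properties:
\begin{itemize}
\item the operator $z^{s_1}Dz^{s_1}$ has regular coefficients;
\item for every $l$, the coefficient of $\partial_z^{n-1-l}$ has a pole of order at most $l$.
\end{itemize}
Both are linear conditions, so they hold for all $D\in\mathcal S$. They bound the order of the pole of $h$ by $\min(2s_1,2k)=2k_1$. The point $z=1$ is treated in the same way. At infinity we put $y=1/z$ and use the identity $\partial_z^l=(-1)^ly^{l+1}\partial_y^ly^{l-1}$. It gives
\[
y^{-n}\big(f\,\partial_z^{n-1-2k}\,g\big)\,y^{2-n}=(-1)^{n-1}\,(y^{-2k}f)\ \partial_y^{n-1-2k}\ (y^{-2k}g).
\]
For $f\in\cV_k$, the function $y^{-2k}f$ has a pole of order at most $k_3$. So the previous argument applies to $y^{-n}Dy^{2-n}$, whose leading coefficient is $\pm y^{-4k}h$. Hence $h=O(z^{2k_3-4k})$, and \eqref{lead} is proved.

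Choose $f'_{k\beta},f''_{k\beta}\in\cV_k$ so that the products $f'_{k\beta}f''_{k\beta}$ form a basis of $\cW_k$. By \eqref{lead} and induction on the order, the operators $D_k(f'_{k\beta},f''_{k\beta})$ form a basis of $\mathcal S$. So there is a unique expansion
\begin{equation}\label{exp2}
\cL_\rho=\partial_z^{n-1}+\sum_{k,\beta}H_{k\beta}\,D_k(f'_{k\beta},f''_{k\beta}),\qquad\text{and we put}\qquad
H_{\rho,k}(z)=\sum_\beta H_{k\beta}\,f'_{k\beta}f''_{k\beta}\ \in\ \cA\otimes\cW_k .
\end{equation}
The $H_{\rho,k}$ and $\Pf L_\rho\in\cA\otimes\cV_r$ generate the Hamiltonians of the vertex. The term with index $k$ in \eqref{exp1} contributes only to the $H_{\rho,k'}$ with $k'\geq k$. Consequently $H_{\rho,k}(z)$ equals $C_k(L_\rho(z))$ up to operators of order at most $2k-2$.

It remains to locate the Casimir operators. For $h\in\cW_k$, let $\ell_1(h),\ell_2(h),\ell_3(h)$ be the coefficients of $z^{-2k}$ at $0$, of $(z-1)^{-2k}$ at $1$, and of $z^{-2k}$ at infinity. On $\cV_r$ we define $\ell_j$ in the same way with $r$ in place of $2k$, and include a factor $(-1)^r$ in $\ell_3$. Then
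\begin{equation}\label{cas}
\ell_j(H_{\rho,k})=C_k(A_j),\qquad \ell_j(\Pf L_\rho)=\Pf A_j .
\end{equation}
The second equation is immediate. For the first, expand at $z=0$ and assign degree $1$ to $z$ and $-1$ to $\partial_z$. The component of $D_k(f,g)$ of degree $1-n$ is $\ell_1(fg)\,z^{-k}\partial_z^{n-1-2k}z^{-k}$. By \eqref{oper}, that of $\cL_\rho$ is $\sum_kC_k(A_1)\,z^{-k}\partial_z^{n-1-2k}z^{-k}$. The operators $z^{-k}\partial_z^{n-1-2k}z^{-k}$ are linearly independent, so comparison with \eqref{exp2} gives the case $j=1$. The other cases follow by expanding at $1$ and at infinity.

\section{OPE Channels and Completeness}\label{sec:channels}

We now join the vertices. We first show that $\ncr$ operators suffice to generate $\cA$. We then show that their symbols have no nontrivial common zero at a generic configuration. Statements (I)--(III) follow from these two facts.

\subsection{Counting the generators}\label{sec:count}

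For $k\leq K$, let $\cB_k$ be the space of tuples $(h_\rho)$, with $h_\rho$ in the space $\cW_k$ of the vertex $\rho$, subject to two conditions. The values of $\ell_j$ at the two ends of each internal edge agree, and $\ell_j$ vanishes at each external leg. For $n=2r\leq s$ we define $\cB_{\rm Pf}$ in the same way from the spaces $\cV_r$, with a sign $(-1)^r$ across internal edges.

The Casimir elements of a single field act as numbers. So by \eqref{cas}, the tuple $(H_{\rho,k})_\rho$ lies in $\cA\otimes\cB_k$ up to a numerical shift, and likewise for the Pfaffians. We define the generators $H_j$ to be the coordinates of these tuples in bases of $\cB_k$ and $\cB_{\rm Pf}$. They generate $\cA$. We claim that
\begin{equation}\label{dim}
\dim\cB_k=\nu_k,\qquad\dim\cB_{\rm Pf}=\nu_{\rm Pf}.
\end{equation}

Fix $k$ with $2k\leq s$. Call the part of the diagram on one side of an edge \emph{light} if its total depth is less than $k$. Two light branches cannot together contain all points. By \eqref{bal}, the complement of an external leg is never light. Hence the maximal light branches are disjoint, and removing them leaves a tree with $v\geq1$ vertices. At a removed vertex two legs have total depth less than $k$, so $\gamma_k<0$ and $\cW_k=0$. At a leg with $s_j<k$ the functional $\ell_j$ vanishes identically. The conditions that remain are attached to the $v-1$ internal edges of the smaller tree and to the external legs with $a_i\geq k$.

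At a remaining vertex, let $c$ be the number of legs with $s_j\geq k$. Then:
\begin{itemize}
\item if $c=0$, we have $\gamma_k=s-2k\geq0$;
\item if $c=1$, say $s_3\geq k$, we have $\gamma_k=s_1+s_2-k\geq0$;
\item if $c=2$ we have $\gamma_k\geq1$, and if $c=3$ we have $\gamma_k=k$.
\end{itemize}
Thus $\dim\cW_k=2\gamma_k+1\geq c$. Up to signs, the $c$ functionals $\ell_j$ evaluate the numerator $\pi$ at distinct points of the projective line, so they are independent. The same holds on $\cV_r$, because $r\geq2$ for even $n$. All remaining conditions are therefore independent.

In $\sum_\rho\gamma_k$, each internal edge contributes $k$ twice, and the outer legs together contribute $\sum_i\min(k,a_i)$. So
\[
\sum_\rho\gamma_k=2k(v-1)+\sum_i\min(k,a_i)-2kv=\sum_i\min(k,a_i)-2k .
\]
This gives
\begin{align*}
\dim\cB_k&=2\sum_\rho\gamma_k+v-(v-1)-\#\{i:a_i\geq k\}=\nu_k,\\
\dim\cB_{\rm Pf}&=\sum_\rho\gamma_r+v-(v-1)-\#\{i:a_i=r\}=\nu_{\rm Pf},
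\end{align*}
which proves \eqref{dim}.

Finally we add these numbers. For $a\leq K$ one has $\sum_{k=1}^K\min(2k-1,2a)=a(2K-a)$, and also $\sum_{k=1}^K(4k-1)=K(2K+1)$. There are three cases.
\begin{itemize}
\item If $s<n$, then $s$ is $2K$ or $2K+1$, and $a_i\leq K$ by \eqref{bal}. The total is $\binom s2-\sum_ia_i^2$.
\item If $s\geq n=2K+1$, the total is $\sum_ia_i(n-1-a_i)-\binom n2$.
\item If $s\geq n=2K+2$, each field contributes $a_i(2K+1-a_i)$ once $\nu_{\rm Pf}$ is included. This holds also for $a_i=K+1$. The total is again $\sum_ia_i(n-1-a_i)-\binom n2$.
\end{itemize}
In each case the number of generators is the number $\ncr$ in \eqref{ncr}.

The argument also shows how to choose them. One may take $C_k$ on each internal edge of the smaller tree, and $2\gamma_k+1-c$ further coefficients at each of its vertices. For the Pfaffians the latter number is $\gamma_r+1-c$. For scalar fields these are the numbers of vertex operators proposed in \cite[Section 2.3]{B1}.

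\subsection{Common zeros of the principal symbols}\label{sec:cone}

The moment map identifies a covector at the $i$th flag with a matrix
\begin{equation}
\bar T_i=\sum_\alpha\big(Z_\alpha P_\alpha^{\,t}-P_\alpha Z_\alpha^{\,t}\big)
\end{equation}
in the nilradical of the stabiliser of the flag. Its entries are the principal symbols of $\cT^{(i)}$, and the Liouville form is $\sum_\alpha P_\alpha\cdot dZ_\alpha$. For $x\in\cX$, let $E_x$ be the space of covectors with $\sum_i\bar T_i=0$. It is the conormal space to the conformal orbit of $x$.

On $E_x$, the relations in \eqref{ring} hold for the classical matrices $\bar A_j$, and each $\bar T_i$ is nilpotent. Hence $(C_k(\bar L_\rho))_\rho$ lies in $\cB_k$, and the Pfaffians lie in $\cB_{\rm Pf}$. The invariants of $\bar L_\rho$ not covered by these spaces vanish. The coordinates $\sigma_1,\dots,\sigma_{\ncr}$ of these tuples are the symbols of the $H_j$ on $E_x$. By \eqref{char}, they all vanish exactly when every matrix in the span of $\bar A_1$ and $\bar A_2$ is nilpotent, at every vertex.

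Let $\Lambda\subset T^*\cX$ be the closed conic subvariety given by $\sum_i\bar T_i=0$ and $\sigma_j=0$. We shall show that
\begin{equation}\label{iso}
\text{\textit{the Liouville form vanishes on every irreducible component of $\Lambda$.}}
\end{equation}

Let $\Bbbk$ be the function field of a component and let $\delta$ be a $\CC$-linear derivation of $\Bbbk$. Given a nilpotent matrix $X$ over $\Bbbk$, choose $g\in GL_n(\Bbbk)$ such that $g^{-1}Xg$ is strictly upper triangular, and put
\begin{equation}
\theta(X)=\tr\big(X\,\delta g\,g^{-1}\big).
\end{equation}
This does not depend on $g$. Indeed, replacing $g$ by $gb$ with $b$ upper triangular adds $\tr(g^{-1}Xg\,\delta b\,b^{-1})=0$. By the Bruhat decomposition, any two choices differ after such replacements by a permutation matrix, which is constant and drops out of $\delta g\,g^{-1}$. Clearly $\theta(fX)=f\,\theta(X)$ for $f\in\Bbbk$.

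Suppose now that $X+\tau Y$ is nilpotent for an indeterminate $\tau$. We claim that
\begin{equation}\label{add}
\theta(X+Y)=\theta(X)+\theta(Y).
\end{equation}
Extend $\delta$ by $\delta\tau=0$. Intersect a complete flag adapted to $X+\tau Y$ with $\Bbbk[\tau]^n$. The successive quotients are torsion free, hence free over the principal ideal domain $\Bbbk[\tau]$. So we can choose $g\in GL_n(\Bbbk[\tau])$. Then $\theta(X+\tau Y)$ is a polynomial in $\tau$, and its values at $0$ and $1$ are $\theta(X)$ and $\theta(X+Y)$. For the same reason,
\[
\tau^{-1}\theta(X+\tau Y)=\theta(Y+\tau^{-1}X)
\]
is a polynomial in $\tau^{-1}$ with constant term $\theta(Y)$. Thus $\theta(X+\tau Y)=\theta(X)+\tau\,\theta(Y)$, which proves \eqref{add}.

At each vertex, \eqref{add} gives $\theta(\bar A_1)+\theta(\bar A_2)+\theta(\bar A_3)=0$. The matrices at the two ends of an internal edge are opposite. Summing over the vertices therefore leaves
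\[
\sum_{i=1}^N\theta(\bar T_i)=0 .
\]
The projection from $SO(n)$ to $F_{a_i}$ is Zariski locally trivial. So the $i$th flag is represented by $Z_\alpha=g_iZ^0_\alpha$, with a constant frame $Z^0$ and $g_i\in SO(n,\Bbbk)$. The matrix $g_i^{-1}\bar T_ig_i$ lies in a fixed nilradical, which a constant change of basis makes strictly upper triangular. Hence
\[
\theta(\bar T_i)=\tr\big(\bar T_i\,\delta g_i\,g_i^{-1}\big)=2\sum_\alpha P_\alpha\cdot\delta Z_\alpha .
\]
The Liouville form thus vanishes on every derivation $\delta$, and \eqref{iso} is proved.

There are two consequences. First, $\Lambda$ is isotropic. It contains the characteristic variety of the system in (II), so that system is holonomic. Second, if a component of $\Lambda$ dominates $\cX$, then every derivation of $\CC(\cX)$ extends to $\Bbbk$, and \eqref{iso} forces the covector to be zero. Since the projectivised cotangent bundle is proper over $\cX$, the set
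\begin{equation}
\cU=\{x\in\cX:\ \text{the only common zero of }\sigma_1,\dots,\sigma_{\ncr}\text{ in }E_x\text{ is }0\}
\end{equation}
is Zariski open and dense. Its definition involves neither weights nor eigenvalues.

\subsection{Independence and the number of solutions}

Let $x\in\cU$. Since $\ncr$ homogeneous polynomials cut out the origin of $E_x$, we have $\dim E_x\leq\ncr$. On the other hand,
\[
\dim E_x=\dim\cX-\dim\g+\dim\g_x ,
\]
where $\g_x$ is the stabiliser of $x$. The $s$ vectors $Z$ have an orthogonal complement of dimension at least $n-s$. Its second exterior power is a subalgebra of $\g$ that annihilates all these vectors and so lies in $\g_x$. By \eqref{ncr}, $\dim E_x\geq\ncr$. Equality must hold in both estimates.

So the orbits in $\cU$ have constant codimension $\ncr$, and $\g_x$ acts trivially on the frames. The Frobenius theorem then provides local cross ratios $u_1,\dots,u_{\ncr}$. It also provides a nowhere vanishing correlator $\Omega$ with the given weights: set $\Omega=1$ on a transversal slice and extend by covariance. Every correlator near $x$ has the form $\Omega f(u)$. The $H_j$ become commuting differential operators in $u$ with symbols $\sigma_j$.

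We use a standard algebraic fact. Suppose that $m$ homogeneous polynomials of positive degree in $m$ variables have only the trivial common zero. Then they are algebraically independent, and the polynomial ring is a free graded module over the subalgebra they generate. Its rank is the product of their degrees. Apply this to the $\sigma_j$ at $x$. By \eqref{dim} the rank is $R$. Choose a homogeneous basis $b_1=1,b_2,\dots,b_R$.

In each degree, the products $b_i\sigma^\alpha$, with $\alpha$ a multi-index, form a basis of the polynomials on $E_x$. A determinant that is nonzero at $x$ is invertible in the ring $\mathcal O$ of holomorphic germs in $u$. By induction on the order, it follows that
\begin{equation}\label{pbw}
\text{\textit{the operators $b_i(\partial_u)\,H^\alpha$ form an $\mathcal O$-basis of the germs of differential operators.}}
\end{equation}
In particular the monomials $H^\alpha$ are linearly independent. Together with Section \ref{sec:count}, this proves (I).

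The basis property persists when $H_j$ is replaced by $H_j-\lambda_j$. Because these operators commute, the left ideal that they generate is spanned by the basis elements with $\alpha\neq0$. The quotient by this ideal is a free $\mathcal O$-module with basis $b_i(\partial_u)$. The action of the commuting derivatives $\partial_u$ makes it a flat connection of rank $R$. The eigenvalue equations are equivalent to this integrable first order system for the vector $(b_i(\partial_u)f)_i$. There is therefore exactly one solution for each choice of the $R$ initial values $b_i(\partial_u)f(x)$. This proves (II).

Finally, let $Q$ commute with all $H_j$. By \eqref{pbw}, the differential operators form a free module of rank $R$ over $\mathcal O[\lambda]$, where $\mathcal O$ acts on the left and $\lambda_j$ acts as right multiplication by $H_j$. Right multiplication by $Q$ is an endomorphism of this module. Call its matrix $M(u,\lambda)$. For numerical $\lambda$, this matrix represents the action of $Q$ on the solution space, in the coordinates given by the initial values at $u$. Its characteristic polynomial is therefore independent of $u$, and it is polynomial in $\lambda$. The Cayley-Hamilton theorem, applied to the element $1$ of the module, proves (III).

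\section{Examples: 5- and 6-point Conformal Blocks}\label{sec:ex}

For scalar external fields, \eqref{rank} gives the following numbers of solutions.
\begin{center}
\begin{tabular}{c|ccccc}
 & $d=1$ & $d=2$ & $d=3$ & $d=4$ & $d\geq5$\\ \hline
$N=4$ & 2 & 4 & 8 & 8 & 8\\
$N=5$ & 4 & 16 & 256 & 256 & 256\\
$N=6$ & 8 & 64 & 8192 & 24576 & 49152
\end{tabular}
\end{center}
The first row recovers the familiar four-point result.

\paragraph{Five points.}
Let $d\geq3$. The central vertex has $I_1=\{1,2\}$, $I_2=\{3\}$ and $I_3=\{4,5\}$, so $\gamma_1=\gamma_2=1$. The space $\cW_1$ accounts for the three quadratic Casimirs, one of which is a number. The space $\cV_2$ is spanned by $z^{-2}$ and $z^{-1}(z-1)^{-1}$. Two of the three coefficients in $\cW_2$ are fixed by the quartic Casimirs of the exchanged fields. Modulo Casimirs, the third is
\begin{equation}
\langle x_1x_2,x_1x_2\rangle=\sum_{|J|=4}\Big[\big(\hat\cT^{(12)}\,\hat\cT^{(3)}\big)_J\Big]^2 .
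\end{equation}
The five generators have orders $2,2,4,4,4$. The count $256=8\cdot8\cdot4$ has a factor $8$ for each exchanged field and a factor $4$ for the vertex. The last factor is the order of the operator studied in \cite{B2}. That operator also appears in our result as the case $N=3$ with depths $(2,2,1)$, where $\ncr=\nu_2=1$.

\paragraph{Six points.}
In the snowflake channel the central vertex has $s_1=s_2=s_3=2$, so $(\gamma_1,\gamma_2,\gamma_3)=(1,2,0)$. For $d\geq5$ it carries two vertex operators of order four and one of order six. These are the three operators found for $d=7$ in \cite{B1}, and they are now seen to be independent. We get $R=8^3\cdot(4\cdot4\cdot6)$.

In the comb channel for $d\geq5$, the middle edge has Casimirs of orders $2,4,6$, and each adjacent vertex has one operator of order four. This gives $R=(8\cdot48\cdot8)\cdot4^2$, the same number. In $d=4$ the operator of order six is replaced in both channels by a Pfaffian of order three.

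\section{Conclusions and Outlook}\label{sec:concl}

We have shown that the Casimir and vertex operators are complete in every dimension and channel, for scalar and spinning external fields. The relations among the quantum operators are exactly those of Sections \ref{sec:rel} and \ref{sec:count}. There are no exceptional weights or eigenvalues at which the number of local solutions changes. Moreover, \eqref{pbw} reduces the eigenvalue problem to a first order system of known size.

Two questions remain open. The physical block is one of the $R$ solutions, and it must be selected by its OPE asymptotics and, for spinning fields, by polynomial dependence on the polarisations. We have not analysed these conditions, which require the spectrum of the vertex operators on tensor structures. We have also described the complement of $\cU$ only implicitly, as the set of configurations that admit a nonzero covector in $\Lambda$. It contains all singularities of the solutions, and its explicit equations would be useful for analytic continuation between channels.

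\appendix
\section{Proof of the Segal-Sugawara property}\label{app}

Here we prove \eqref{SS}. Write $X[l]=Xt^l$ and $X(z)=\sum_{l\geq0}X[-l-1]z^l$. At the critical level,
\[
[X[l],Y[l']]=[X,Y][l+l']+\tfrac12(2-n)\,l\,\delta_{l+l',0}\tr XY .
\]
This implies $[X[0],Y(z)]=[X,Y](z)$ and
\begin{equation}\label{comm}
[X[1],Y(z)]=[X,Y][0]+z[X,Y](z)+\tfrac12(2-n)\tr XY,\qquad [X(z),Y(z)]=\partial_z[X,Y](z).
\end{equation}
The algebra $\g[t]$ is generated by the modes $\eta[0]$ and $\eta[1]$ with $\eta\in\g$. Invariance of $\cL[F]$ and $\Pf F$ under $\eta[0]$ is manifest. It remains to treat $\eta[1]$.

\subsection{Action on one exponential}

We allow matrices with even Grassmann entries. The matrix $M=\psi\psi^t$ is antisymmetric and satisfies $M^2=0$. Put $E_\psi(z)=e^{M(z)}=\sum_J\psi_J\Pf_JF(z)$. With $q_\psi=\psi^t\eta\psi$ and $Y=[\eta,M]$ one finds
\[
\tr\eta M=-q_\psi,\qquad [Y,M]=-2M\eta M=-2q_\psi M .
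\]
For an antisymmetric matrix $X$, let $D^\psi_X$ be the derivation $\psi\mapsto X\psi$. Let $\mathsf N_\psi$ count the degree in $\psi$.

We expand $e^{-M(z)}\eta[l]\,e^{M(z)}$ in commutators using \eqref{comm}. The series stops after the double commutator, since the modes of $M$ commute with each other. The result is
\begin{align*}
[\eta[0],E_\psi]&=E_\psi\big(Y(z)-q_\psi M'(z)\big),\\
[\eta[1],E_\psi]&=E_\psi\big(Y[0]+zY(z)-zq_\psi M'(z)-q_\psi M(z)-\tfrac12(2-n)q_\psi\big).
\end{align*}
The first expression equals $D^\psi_\eta E_\psi$, and $\mathsf N_\psi E_\psi=2M(z)E_\psi$. Hence
\begin{equation}\label{one}
[\eta[1],E_\psi(z)]=E_\psi(z)\,Y[0]+\Big(zD^\psi_\eta-\tfrac12q_\psi(\mathsf N_\psi+2-n)\Big)E_\psi(z).
\end{equation}
The image of the operator in brackets has no component of degree $n$ in $\psi$. For $D^\psi_\eta$ this holds because $\eta$ is traceless. For the other term it holds because $\mathsf N_\psi+2-n$ vanishes in degree $n-2$. Applying \eqref{one} to the vacuum $|0\rangle$ proves the claim for $\Pf F(z)$.

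\subsection{Action on the generating operator}

Take a second set of Grassmann variables $\chi$ and put $\epsilon=\psi\cdot\chi$. Normalise the Berezin integral by $\int\prod_\mu\psi_\mu\chi_\mu=1$. For $|J|=2k$ we then have
\[
\int\psi_J\,\chi_{J'}\,\frac{\epsilon^l}{l!}=(-1)^k\,\delta_{JJ'}\,\delta_{l,n-2k}.
\]
For a scalar test function $f$, define
\[
\Phi=E_\psi(z)\,E_\chi(w)^{-1}f(w)\,|0\rangle,\qquad I[h]=\sum_{l\geq1}\frac{\epsilon^l}{l!}\,\partial_w^{\,l-1}h\Big|_{w=z}.
\]
Thus $I[h]$ is the formal integral of $h$ from $z$ to $z+\epsilon$. The sign $(-1)^k$ above cancels the one in $E_\chi^{-1}$, and so
\[
\cL[F]f\,|0\rangle=\int I[\Phi].
\]

We apply \eqref{one} to both exponentials in $\Phi$. For the second one we substitute $\psi\to\sqrt{-1}\,\chi$. The mode $Y[0]$ produced by the first exponential acts on the second as $D^\chi_Y$. This gives $\eta[1]\Phi=(\cD_1+w\cD_2)\Phi$, with
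\[
\cD_1=zD^\psi_\eta+D^\chi_Y-\tfrac12q_\psi(\mathsf N_\psi+2-n)+\tfrac12q_\chi(\mathsf N_\chi+2-n),\qquad\cD_2=D^\chi_\eta .
\]
As before, the Berezin integral vanishes on the images of $\cD_1$ and $\cD_2$. For $D^\chi_Y$ this holds because $Y$ is traceless and independent of $\chi$.

Each $\cD_j$ is the sum of an even derivation $\cD_j^0$ and a multiplication operator. By the Leibniz rule,
\[
\cD_jI[h]=I[\cD_jh]+(\cD^0_j\epsilon)\,h\big|_{w=z+\epsilon}.
\]
We use this with $h=\Phi$ for $j=1$ and $h=w\Phi$ for $j=2$. Only a boundary term survives:
\begin{equation}\label{bdry}
\eta[1]\,\cL[F]f\,|0\rangle=-\int\Big(\cD_1^0\epsilon+(z+\epsilon)\,\cD^0_2\epsilon\Big)\,\Phi\big|_{w=z+\epsilon}.
\end{equation}
The derivatives of $\epsilon$ are
\[
D^\chi_\eta\epsilon=-D^\psi_\eta\epsilon=\psi^t\eta\chi,\qquad D^\chi_Y\epsilon=\psi^tY\chi=q_\psi\epsilon,\qquad\mathsf N_\psi\epsilon=\mathsf N_\chi\epsilon=\epsilon .
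\]
So the bracket in \eqref{bdry} equals
\begin{equation}\label{zeta}
\tfrac12\,\epsilon\,\big(q_\psi+q_\chi+2\psi^t\eta\chi\big)=\tfrac12\,\epsilon\ \zeta^t\eta\,\zeta,\qquad\text{where}\quad\zeta=\psi+\chi .
\end{equation}

\subsection{Vanishing of the boundary term}

Use $\psi$ and $\zeta$ as generators of the Grassmann algebra, and give them charges $-1$ and $+1$. The element $\epsilon=\psi\cdot\zeta$ has charge zero. So does the top monomial, which the Berezin integral extracts. The expression \eqref{zeta} has charge $2$. It is therefore enough to show that $E_\psi(z)E_\chi(z+\epsilon)^{-1}$ has no component of negative charge.

The Baker-Campbell-Hausdorff series terminates for nilpotent Grassmann coefficients. So this product is $e^{\Xi}$, where $\Xi$ lies in $t^{-1}\g[t^{-1}]$, with coefficients that are Grassmann valued power series in $z$. We can compute $\Xi$ by regarding it as a matrix valued function of $t$, in which case $X(z)$ becomes $X/(t-z)$. For $w=z+\epsilon$ we have
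\[
\frac{\epsilon}{(t-z)(t-w)}=\frac1{t-w}-\frac1{t-z},
\]
and the product of the two matrix exponentials is
\[
\Big(1+\frac{\psi\psi^t}{t-z}\Big)\Big(1-\frac{\chi\chi^t}{t-w}\Big)
=1+\frac{\psi\zeta^t}{t-z}+\frac{\zeta\psi^t-\zeta\zeta^t}{t-w}.
\]
Only the charges $0$ and $2$ occur here. Hence the logarithm $\Xi$ has no component of negative charge, and neither does its exponential in the enveloping algebra. The integral \eqref{bdry} vanishes. Since $f$ is arbitrary, $\eta[1]$ annihilates every coefficient of $\cL[F]$. This completes the proof of \eqref{SS}.

\end{document}
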